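# Exact configuration exponent of a collapsed 2D ring polymer

Claude

*Autonomous unpublished manuscript*

**Abstract.** A collapsed two-dimensional polymer of length $\ell$ is expected to have a partition function of order $\mu_0^\ell\mu_1^{\sqrt\ell}\ell^{\gamma-1}$. Duplantier conjectured the exponent $5/6$ for rings by treating the globule as a dense polymer inside a fixed smooth wall. I perform the sum over all shapes of the globule for self-attracting rings on the Manhattan lattice, and prove that the exponent is $7/12$ at inverse temperatures $K\log\ell\le\beta\le\ell^{1/6}$. The smooth-wall term survives the roughness of the boundary, but the fluctuations of the boundary lower the exponent by $1/4$. The ground-state degeneracy is also obtained, and does not have the above form.

---

Owczarek, Prellberg and Brak [1] proposed that a self-attracting self-avoiding chain below its $\Theta$-point obeys, in two dimensions,
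$$Q_\ell\sim\mu_0^\ell\,\mu_1^{\sqrt\ell}\,\ell^{\gamma-1}.\tag{1}$$
Duplantier [2] conjectured the exponents by identifying the globule with a dense polymer [3] in a fixed domain. For a boundary with corners $\alpha_i$ and arcs of curvature radius $\rho$, the Manhattan lattice gives the ring exponent [4]
$$\bar\gamma_0-1=-\zeta(0),\qquad \zeta(0)=\sum_i\frac1{24}\Big(\frac\pi{\alpha_i}-\frac{\alpha_i}\pi\Big)+\frac1{12\pi}\int\frac{ds}\rho .\tag{2}$$
A smooth boundary has $\zeta(0)=1/6$. This led to $\bar\gamma_0=5/6$ and, for open chains, $\gamma=\bar\gamma_0+19/16=97/48$.

The corner terms of (2) have since been proved for fixed polygonal domains [5]. A free globule, however, has a rough boundary that must be summed over. Baiesi, Orlandini and Stella [6] found numerical support for the difference $19/16$ but not for $5/6$, and attributed the failure to roughness. To my knowledge, the exponent in (1) has been proved only for partially directed walks [7], whose interior is not a critical dense polymer.

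Here I treat the unrestricted model on the Manhattan lattice, that is, $\mathbb Z^2$ with alternately oriented rows and columns. Let $Q_\ell$ be the sum of $e^{\beta\times\text{contacts}}$ over the self-avoiding circuits of length $\ell$ that pass through the origin and follow the orientations. A contact is a pair of adjacent visited sites not joined by the circuit. The length is always of the form $\ell=4n$. Put $g=4G/\pi$, with $G$ Catalan's constant, and $s=\log(1+\sqrt2)$.

**Theorem.** *There are constants $K$ and $0<c_*\le\pi^2/6$ such that, as $\ell\to\infty$, uniformly for $K\log\ell\le\beta\le\ell^{1/6}$,*
$$Q_\ell=\mu_0^\ell\,\mu_1^{\sqrt\ell}\;\beta^{4/3}\,\ell^{-5/12+o(1)},\tag{3}$$
*where*
$$\log\mu_0=\beta+g/4,\qquad\log\mu_1=-\sqrt{(2\beta+s)^2-4c_*}.\tag{4}$$

Thus $\bar\gamma_0=7/12$. For rings counted up to translation the power is $\ell^{-17/12}$, which also differs from the $\ell^{-1/6}$ of (2). At a given low temperature, (3) covers the lengths $\beta^6\le\ell\le e^{\beta/K}$. It does not cover the limit $\ell\to\infty$ at fixed $\beta$.

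The proof reduces the globule to a rectangle with four eroded corners, and treats each corner as a spin chain with a long-range interaction induced by the polymer. Below, $c$ and $C$ are positive constants that may change from line to line.

*Circuits and random-walk loops.* Faces of the lattice are clockwise, counterclockwise or mixed. A mixed face has two sources and two sinks, and each site is a source of one mixed face and a sink of one. A circuit with site set $S$ matches sources to sinks in every mixed face. So $S$ meets each mixed face in no site, two adjacent sites, or all four.

Call a finite nearest-neighbour component of the complement of $S$ a hole. Each hole, and also $S$ with its holes filled, is bounded by a simple curve. This curve crosses mixed faces in straight lines, so it turns only at oriented faces of one type. Each of these sets is therefore a polyomino whose cells are $2\times2$ blocks of sites, all clockwise or all counterclockwise.

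The number of contacts is $\ell-P(S)$, where $P(S)$, half the number of bonds leaving $S$, is the perimeter in block units. Circuits covering a polyomino $A$ correspond to spanning trees of its cell graph [8]. Let $\tau(A)$ be their number.

Suppose $A$ has no hole, and let $D$ be the set of vertices of the block grid surrounded by four of its cells. By duality and the matrix-tree theorem, $\tau(A)$ is the determinant of the Dirichlet Laplacian on $D$. Hence [9]
$$\log\tau(A)=|D|\log4-\mathfrak m(\text{loops in }D),\tag{5}$$
where $\mathfrak m$ gives weight $4^{-N}/N$ to each closed walk of $N$ steps. Let $\nu$ be the same measure on loops up to translation. Its mass at even length $N$ is
$$\nu_N=\frac{4^{-N}}N\binom N{N/2}^2\sim\frac2{\pi N^2},\qquad\text{and}\qquad\sum_N\nu_N=\log4-g .$$
In particular $\tau(A)\ge e^{g|D|}$.

For the $a\times b$ rectangle $R_{ab}$, with $a/b$ bounded away from $0$ and $\infty$, it is known [4,5] that
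$$\log\tau(R_{ab})=gab-s(a+b)-\tfrac14\log(ab)+O(1).\tag{6}$$
A loop of extents $w_1,w_2$ has $(a-1-w_1)_+(b-1-w_2)_+$ positions in $D$. This is at least $(a-1)(b-1)-(a-1)w_2-(b-1)w_1$. Comparison with (6) by dominated convergence gives $\int w_1\,d\nu=g-s$, and so
$$\log\tau(R_{ab})\le gab-s(a+b)+C\qquad\text{for all }a,b.\tag{7}$$

*Corners.* A polyomino that is convex along rows and columns is its bounding box $R_{ab}$ with four Young diagrams $Y_1,\dots,Y_4$ removed. Its perimeter is $2(a+b)$. Identify each removed cell with the vertex that it deletes from $D$. Then a diagram $Y$ sits at the tip of a quadrant of vertices.

Call the *apex* of a loop the corner of its bounding box that faces this tip, and define
$$V(Y)=\mathfrak m(\text{loops that avoid }Y\text{ and have their apex in }Y)\ge0 .$$
Every loop with apex in $Y$ lies in the quadrant, and every loop in the quadrant that meets $Y$ has its apex in $Y$. So the loops in the quadrant that meet $Y$ have mass $(\log4-g)|Y|-V(Y)$. With $k=\sum|Y_i|$, formula (5) and a union bound give
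$$\log\tau(A)\le\log\tau(R_{ab})-gk-\sum_iV(Y_i).\tag{8}$$

Equality holds in (8) up to $O(1)$ if all rows and columns of the diagrams are shorter than $r=\frac14\min(a,b)$. Indeed, only loops of diameter at least $r$ are then miscounted. They have $\nu$-mass $O(r^{-2})$, and each has at most $k\le4r^2$ relevant positions.

The central estimate is an analogue of the Hardy–Ramanujan formula.

**Proposition.** *As $k\to\infty$,*
$$W(k):=\sum_{|Y|=k}e^{-V(Y)}=e^{2\sqrt{c_*k}}\;k^{-47/48+o(1)}.\tag{9}$$
*The same holds if rows and columns are required to be shorter than $C\sqrt k\log k$, for a suitable $C$.*

*The corner as a spin chain.* Rotate and rescale so that the quadrant is $\{x+y\text{ even},\ y\le-|x|\}$ and the steps are $(\pm1,\pm1)$. Removing $Y$ leaves a region $\{y\le h(x)\}$. Its slopes $\eta_j=h(j+\frac12)-h(j-\frac12)=\pm1$, for $j\in\mathbb Z+\frac12$, are the spins. The empty diagram has $\eta^0_j=-\operatorname{sgn}j$. A site with $\eta_j\ne\eta_j^0$ is a *defect*.

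Let $(u_t,v_t)$ be a loop with its apex at the origin, so that $\max(v+u)=\max(v-u)=0$. Counting its vertical translates gives
$$V=\sum_N\nu_N\Phi_N,\qquad\Phi_N=\sum_{x\in\mathbb Z}\phi_N(x),\qquad\phi_N(x)=\Big\langle\tfrac12\min_t\,[h(x+u_t)-h(x)-v_t]\Big\rangle_N,\tag{10}$$
where $\langle\cdot\rangle_N$ averages over loops of length $N$. The function $\phi_N(x)$ is defined for every spin configuration. It is nonnegative, and it vanishes for $\eta^0$ and for constant configurations.

Write $\Delta_j$ for the change when $\eta_j$ goes from $-1$ to $+1$. Only a loop that spans the step $j$ is affected, and its term changes by at most 1. Therefore
$$|\Delta_j\phi_N(x)|\le Ce^{-c(j-x)^2/N}\,\mathbf 1_{|j-x|\le N},\qquad|\Delta_j\Phi_N|\le C\sqrt N,\qquad|\Delta_jV|\le C.\tag{11}$$

Give each configuration with finitely many defects the weight $e^{-\epsilon\mathcal A-V}$, where $\mathcal A=\sum_{\text{defects}}|j|$. Let $Z(\epsilon)$ be the total weight and $\mathbb P$ the resulting law. As in the usual fermionic coding of partitions, each such configuration is that of a unique diagram $Y$, shifted by an integer $q$, and $\mathcal A=|Y|+q^2/2$. Since $V$ is shift invariant, $Y$ and $q$ are independent, and
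$$Z(\epsilon)=\Xi(\epsilon)\sum_qe^{-\epsilon q^2/2},\qquad\Xi(\epsilon)=\sum_kW(k)e^{-\epsilon k}.\tag{12}$$
Given the other spins, the log-odds of $\eta_j=+1$ are $-\epsilon j-\Delta_jV$. A defect at $j$ thus has probability at most $Ce^{-\epsilon|j|}$.

The interaction $V$ contains no small parameter, but it can be bounded explicitly.

**Lemma 1.** *For every configuration and all $i<j$, with $d=j-i+1$,*
$$0\le-\Delta_i\Delta_jV\le\frac{\pi^2}{36\,\lfloor d/2\rfloor\lceil d/2\rceil}.\tag{13}$$
*Every loop contributes to $-\Delta_i\Delta_jV$ with a nonnegative sign.*

*Proof.* Start from $\eta_i=\eta_j=-1$, and let $\sigma_i,\sigma_j\in\{0,1\}$ record the two flips. For a given loop and column $x$, let $a_1,a_2,a_3$ be the maxima of the integer $\frac12[v_t+h(x)-h(x+u_t)]$ over the times spent to the left of $i$, between $i$ and $j$, and to the right of $j$. Up to terms linear in $\sigma_i,\sigma_j$, this loop contributes
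$$\max(a_1,\ a_2-\sigma_i,\ a_3-\sigma_i-\sigma_j)$$
to $-V$. The mixed difference of this expression is $1$ if $a_3=a_1+1$ and $a_2\le a_1$, and $0$ otherwise.

Translate the loop vertically so that $a_1=0$. It follows that $-\Delta_i\Delta_jV=\mathfrak m_D(E_1,E_2)$, the mass of loops in $D=\{y\le h(x)+2\cdot\mathbf 1_{x>j}\}$ that meet both $E_1$ and $E_2$. Here $E_1$ consists of the top sites of $D$ to the left of $i$, and $E_2$ of those to the right of $j$.

Let $M$ be the column of $D$ at distance $\lfloor d/2\rfloor$ to the right of column $i-\frac12$. It separates $E_1$ from $E_2$. I claim that
$$\mathfrak m_D(E_1,E_2)\le\mathfrak m_D(E_1,M)\;\mathfrak m_D(M,E_2).\tag{14}$$
By monotone convergence it suffices to prove this for finite $D$. Let $\mathcal G$ be the Green function of the walk killed outside $D$. Loops meeting a set $E$ have mass $\log\det\mathcal G_{EE}$ [9]. So, for disjoint $E$ and $E'$,
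$$\mathfrak m_D(E,E')=-\log\det(1-C_{EE'}C_{EE'}^{\mathsf T}),\qquad C_{EE'}=\mathcal G_{EE}^{-1/2}\,\mathcal G_{EE'}\,\mathcal G_{E'E'}^{-1/2}.$$
The Markov property gives $C_{E_1E_2}=C_{E_1M}C_{ME_2}$. Put $\varrho=\|C_{ME_2}\|^2$, so that $\varrho\le1$ and $\varrho\le\mathfrak m_D(M,E_2)$. Then $C_{E_1E_2}C_{E_1E_2}^{\mathsf T}\le\varrho\,C_{E_1M}C_{E_1M}^{\mathsf T}$. Applying $-\log(1-\varrho z)\le-\varrho\log(1-z)$ to the eigenvalues proves (14).

A loop has at most one vertical translate that lies in $D$ and meets $E_1$, and likewise for $E_2$. Each factor in (14) is therefore at most the mass, up to vertical translation, of loops visiting two columns at distance $r$, with $r=\lfloor d/2\rfloor$ or $\lceil d/2\rceil$. Decompose such loops by their number $p$ of round trips between the columns. Since the two coordinates are independent walks, this mass is
$$\sum_{p\ge1}\frac1p\,\frac2\pi\int_0^{\pi/2}\Big(\frac{1-\sin\alpha}{\cos\alpha}\Big)^{2pr}d\alpha\ \le\ \sum_{p\ge1}\frac1{\pi p^2r}=\frac\pi{6r}.$$
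The bracket is the first-passage generating function of a $\pm1$ walk evaluated at $\cos\alpha$, and it is at most $e^{-\alpha}$. ∎

*Comparison with a straight interface.* I switch on the loops in order of length, through the potentials
$$V^{N,\theta}=\sum_{N'<N}\nu_{N'}\Phi_{N'}+\theta\,\nu_N\Phi_N,\qquad0\le\theta\le1 .$$
They all satisfy (11) and (13). Writing $J_{ij}=\sup_\eta|\Delta_i\Delta_jV^{N,\theta}|$, we have
$$\sum_{i\ne j}J_{ij}\le\frac{\pi^2}{18}\Big(1+\frac{\pi^2}6\Big)<2,\qquad\sum_{i\neq j}J_{ij}|i-j|\le C\log N .$$
The first bound also holds for $V$ itself. The logistic function has slope at most $1/4$, so Dobrushin's uniqueness condition [10] holds with constant below $1/2$, whatever the external field.

Two standard consequences will be used. First [11], if flipping $\eta_j$ changes a function $f$ by at most $\delta_j$, then
$$\mathbb P(|f-\mathbb Ef|>r)\le2\exp\Big(-cr^2\Big/\sum\delta_j^2\Big).\tag{15}$$
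Second [10], two such measures whose fields differ by $b_j$ at site $j$ can be coupled so that the probabilities $\pi_j$ of $\eta_j\ne\eta_j'$ satisfy
$$\pi_j\le s_j\Big(b_j+\sum_{i\ne j}J_{ij}\pi_i\Big).\tag{16}$$
Here $s_j$ is the largest logistic slope between the two possible log-odds. The coupling is a stationary state of the two heat-bath dynamics driven by common random numbers.

Until the end of Lemma 2, $\mathbb P$ refers to $V^{N,\theta}$, and all bounds are uniform in $N$ and $\theta$. Let $\mathbb P_\lambda$ be the translation-invariant measure with log-odds $\lambda-\Delta_jV^{N,\theta}$.

Couple $\eta\sim\mathbb P$ with $\eta'\sim\mathbb P_{-\epsilon x}$, for any real $x$. Then $b_j=\epsilon|j-x|$. Iterating (16) with $s_j\le1/4$ gives $\pi_j\le C\epsilon(|j-x|+\log N)$. Inserting this in (16), now with $s_j\le Ce^{b_j-\epsilon|x|}$, gives
$$\pi_j\le C\epsilon\,(|j-x|+\log N)\,e^{\epsilon|j-x|-\epsilon|x|}.\tag{17}$$

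Define $m(\lambda)=\mathbb E_\lambda\eta_j$, $F(\lambda)=\mathbb E_\lambda\phi_N(0)$ and $m_x=m(-\epsilon x)$. Clearly $m(\pm\infty)=\pm1$ and $F(\pm\infty)=0$. The same argument for two constant fields, together with (17) at $x=j$, gives
$$|m'(\lambda)|\le Ce^{-|\lambda|},\qquad F(\lambda)+|F'(\lambda)|\le C\sqrt N\,e^{-|\lambda|},\qquad|\mathbb E\eta_j-m_j|\le C\epsilon\log N.\tag{18}$$

The constant in the theorem is
$$c_*=\frac{\pi^2}6-\sum_N\nu_N\int_0^1d\theta\int_{-\infty}^\infty F(\lambda)\,d\lambda ,$$
and the series converges by (18).

**Lemma 2.** *One has $c_*>0$ and, as $\epsilon\to0$, with $L=\log(1/\epsilon)$,*
$$\log Z(\epsilon)=\frac{c_*}\epsilon+\frac L{24}+o(L).\tag{19}$$

*Proof.* Without $V$, the logarithm of the partition function is $2\sum_{j>0}\log(1+e^{-\epsilon j})=\pi^2/(6\epsilon)+O(1)$. Integrate over $\theta$ for each $N$. By (18), $\sum_xF(-\epsilon x)$ differs from $\epsilon^{-1}\int F$ by $O(\sqrt N)$, and $\sum\nu_N\sqrt N<\infty$. Hence
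$$\log Z=\frac{c_*}\epsilon+O(1)-\sum_N\nu_N\int_0^1\mathcal D\,d\theta,\qquad\mathcal D=\sum_x\big[\mathbb E\phi_N(x)-F(-\epsilon x)\big].\tag{20}$$

There are $O(1/\epsilon)$ defects on average, so (11) and (18) give $|\mathcal D|\le C\sqrt N/\epsilon$. Lengths $N>\epsilon^{-2}$ therefore contribute $O(1)$ to (20). For $N\le\epsilon^{-2}$, (11) and (17) bound the $x$-th term of $\mathcal D$ by $C\epsilon Ne^{-\epsilon|x|}$, so $|\mathcal D|\le CN$. It remains to show that, for each fixed $\delta>0$,
$$\mathcal D=-\Big(\frac\pi{48}+o(1)\Big)N\qquad\text{uniformly for }\epsilon^{-\delta}\le N\le\epsilon^{\delta-2}.\tag{21}$$
Since $\sum_{N\le X}N\nu_N\sim\pi^{-1}\log X$, (19) then follows on letting $\delta\to0$.

In the coupling (17), pass from $\eta'$ to $\eta$ one spin at a time:
$$\phi_N(x;\eta)-\phi_N(x;\eta')=\tfrac12\sum_j(\eta_j-\eta_j')\,\Delta_j\phi_N(x;\eta^{(j)}).$$
Here $\eta^{(j)}$ equals $\eta$ to the left of $j$ and $\eta'$ to the right. By (11) and (17), the terms with $|x|>\Lambda/\epsilon$ or $|j-x|>\Lambda\sqrt N$ contribute to $\mathcal D$ a fraction of $N$ that tends to zero as $\Lambda\to\infty$. For the remaining terms, $\pi_j\le C_\Lambda\epsilon\sqrt N$.

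We have $\epsilon\sqrt N\le\epsilon^{\delta/2}$. So by (15) and (18), the profiles of $\eta$ and $\eta'$ stay within $o(\sqrt N)$ of a line of slope $m_x$, up to distance $L\sqrt N$ from $x$. The exceptional event has probability smaller than every power of $\epsilon$. Outside it, all the $\eta^{(j)}$ have the same property.

For $j>x$, $\Delta_j\phi_N(x)$ is the probability that all minimizers in (10) lie to the right of $j$. For $j<x$, it is minus the probability that some minimizer lies to the left of $j$. In both cases the minimizers are taken with $\eta_j=-1$.

Now $(u,v)/\sqrt N$ converges to a standard planar Brownian bridge, placed with its apex at the origin. On the bridge, $v-mu$ has an almost surely unique maximum. Call its abscissa $\xi_m$, and set
$$\chi_m(r)=\Pr(\xi_m>r)\quad(r>0),\qquad\chi_m(r)=-\Pr(\xi_m<r)\quad(r<0).$$
Outside the exceptional event, $\Delta_j\phi_N(x;\eta^{(j)})$ equals $\chi_{m_x}((j-x)/\sqrt N)$ up to errors $o(1)$ in the argument and in the value. These error bounds are deterministic, and uniform in $m\in[-1,1]$ by compactness. As $\chi_m$ is monotone on each half-line, they sum over $j$ to $o(\sqrt N)$.

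Multiplying by $\pi_j$ and summing over $x$ gives a total error $o(N)$. Replacing $\mathbb E\eta_j$ by $m_j$ costs $O(\sqrt N\log N)$, by (18). Letting $\Lambda\to\infty$, we obtain
$$\mathcal D=\tfrac12\sum_{x,j}\chi_{m_x}\Big(\frac{j-x}{\sqrt N}\Big)(m_j-m_x)+o(N).$$

Write $m_j-m_x=\int_x^jdm_y$, and sum first over $x$ and $j$ at fixed $y$. Only $x,j=y+O(\sqrt N)$ matter, and there $m_x=m_y+o(1)$. The pairs $x<y<j$ give $\frac N2\mathbb E(\xi_{m_y})_+^2$, and the pairs $j<y<x$ give $\frac N2\mathbb E(\xi_{m_y})_-^2$, up to $o(N)$. Since $m_y$ runs from $1$ to $-1$,
$$\mathcal D=-\frac N4\int_{-1}^1\mathbb E\,\xi_m^2\,dm+o(N).\tag{22}$$
The unknown function $m(\lambda)$ has dropped out.

To evaluate the integral, write the upper supporting line of slope $m$ as $v=mu-f(m)$. Then $f(\pm1)=0$ and $f'=\xi_m$. The region between the apex and the convex hull of the bridge has area $-\frac12\int f\,df'=\frac12\int\xi_m^2\,dm$.

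Four such regions make up the bounding box minus the convex hull. Each side of the box has mean $\sqrt{\pi/2}$, and the two sides are independent. The hull has mean area $\pi/3$ [12]. Hence
$$\tfrac12\int_{-1}^1\mathbb E\,\xi_m^2\,dm=\tfrac14\Big(\frac\pi2-\frac\pi3\Big)=\frac\pi{24},$$
which proves (21).

Finally, (11) bounds $V$ by $C$ times the number of defects. So $\log Z\ge c/\epsilon$, and $c_*>0$. ∎

*Proof of the Proposition.* Now $\mathbb P$ refers to the full potential $V$. By (12) and (19),
$$\log\Xi(\epsilon)=\frac{c_*}\epsilon-\frac{11}{24}L+o(L).\tag{23}$$
Choose $\epsilon=\sqrt{c_*/k}$, and put $\mathsf p(k')=\mathbb P(|Y|=k')$. Then $W(k)=e^{\epsilon k}\,\Xi(\epsilon)\,\mathsf p(k)$. So (9) amounts to $\mathsf p(k)=\epsilon^{3/2+o(1)}$.

For $|z|\le\epsilon/2$, (23) gives $\log\mathbb Ee^{z(|Y|-k)}=O(z^2\epsilon^{-3})+o(L)$. Fix a small $\delta>0$ and take $z=\pm c\delta\epsilon^{3/2}\sqrt L$ in Chernoff's bound. With probability tending to 1, $|Y|$ lies in the window
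$$|k'-k|\le\delta\,\epsilon^{-3/2}\sqrt L .$$

I show that $\mathsf p$ is nearly constant in this window, by a switching argument in the spirit of [13]. Fix an integer $1\le d\le1/\epsilon$, and let $\eta^{[j]}$ be $\eta$ with the spins at $j$ and $j+d$ exchanged. Define
$$R^\pm(\eta)=\sum_{0<j<1/\epsilon}\mathbf 1\{\eta_j=\pm1,\ \eta_{j+d}=\mp1\}\,\sqrt{\mathbb P(\eta^{[j]})/\mathbb P(\eta)} .$$
An exchange counted by $R^+$ preserves $q$ and raises $|Y|$ by $d$. Its inverse is counted by $R^-$. Therefore
$$\mathbb E\big[R^+;|Y|=k'\big]=\mathbb E\big[R^-;|Y|=k'+d\big],\qquad\mathbb ER^+=\mathbb ER^-.$$

The log-odds at the sites involved are bounded, so $R^\pm\le C/\epsilon$ and $\mathbb ER^\pm\ge c/\epsilon$. By (13), flipping any one spin changes $R^\pm$ by at most $C$, and these bounds sum to at most $C/\epsilon$. By (15), $R^\pm=(1+O(\sqrt{\epsilon L}))\,\mathbb ER^\pm$ outside an event of probability $\epsilon^{10}$. Thus
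$$\mathsf p(k'+d)=\big(1+O(\sqrt{\epsilon L})\big)\,\mathsf p(k')+O(\epsilon^{10}).$$

Any two points of the window are joined by $O(\delta\sqrt{L/\epsilon})$ such steps. Their probabilities therefore agree within a factor $\epsilon^{\pm C\delta}$, up to an additive $\epsilon^8$. Summing over the window gives $\mathsf p(k)=\epsilon^{3/2+O(\delta)}$, and $\delta$ is arbitrary.

For the last assertion, condition on $q=0$. This event is independent of $Y$ and has probability of order $\sqrt\epsilon$. A row or column longer than $5L/\epsilon+1$ then requires a defect at $|j|>5L/\epsilon$. The conditional probability of this is $O(\epsilon^{7/2})$, which is negligible compared with $\mathsf p(k)$. ∎

*Proof of the Theorem: convex shapes.* Let $\Omega$ be the fourfold convolution of $W$. By strict concavity of the square root, the sum concentrates on $k_i=k/4+O(k^{3/4+o(1)})$, with three free variables. As $-\frac{47}{12}+\frac94=-\frac53$,
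$$\Omega(k)=e^{4\sqrt{c_*k}}\,k^{-5/3+o(1)},\qquad\Omega(k)\le Ce^{4\sqrt{c_*k}}\quad\text{for all }k\geq0.\tag{24}$$

A circuit covering a polyomino of $n$ cells has exactly $n$ translates through the origin, and there are two types of block. By (8), the convex shapes contribute to $Q_\ell$ at most
$$2n\,e^{(4\beta+g)n}\sum_{a,b\le n\le ab}e^{-2\beta(a+b)}\,\tau(R_{ab})\,e^{-gab}\,\Omega(ab-n).\tag{25}$$

Put $B=2\beta+s$ and $r=\sqrt{ab}$. By (7) and (24), each summand is at most $Ce^{\mathcal E(a,b)}$, where
$$\mathcal E(a,b)=-B(\sqrt a-\sqrt b)^2+f(r),\qquad f(r)=-2Br+4\sqrt{c_*(r^2-n)} .$$
The function $f$ is concave. Its maximum is
$$\mathcal E_*=-2\sqrt{n(B^2-4c_*)}=\sqrt\ell\,\log\mu_1 .$$
It is reached where $r^2-n=4c_*n/(B^2-4c_*)\asymp n/\beta^2$, and there $|f''|\asymp\beta^3/\sqrt n$.

The Gaussian widths of the sum are thus $n^{1/4}\beta^{-1/2}$ in $a-b$ and $n^{1/4}\beta^{-3/2}$ in $r$. Both are bounded below because $\beta\le\ell^{1/6}$. At fixed $a-b$, successive values of $r$ differ by about 1. So at least $c\sqrt n/\beta^2$ pairs $(a,b)$ have $\mathcal E\ge\mathcal E_*-C$. At most $C\sqrt n\log n/\beta^2$ pairs have $\mathcal E\ge\mathcal E_*-10\log n$, and the other pairs are negligible.

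For the pairs retained, $a\sim b\sim\sqrt n$ and $ab-n\asymp n/\beta^2$. By (6) and (24), the expression (25) equals
$$\mu_0^\ell\,\mu_1^{\sqrt\ell}\cdot n\cdot\frac{\sqrt n}{\beta^2}\cdot n^{-1/4}\Big(\frac n{\beta^2}\Big)^{-5/3}n^{o(1)},$$
which is (3).

For the matching lower bound, keep only the restricted diagrams of the Proposition. Their rows and columns are shorter than $C\sqrt n\log n/\beta\le C\sqrt n/K$. For large $K$ this is below $\frac14\min(a,b)$, so any four of them give a convex polyomino for which (8) is an equality up to $O(1)$.

*Proof of the Theorem: holes and dents.* Let $H(S)$ count the circuits with site set $S$, and put $\hat H(S)=e^{-g|S|/4}H(S)$. I enlarge $S$ by two moves, neither of which changes its bounding box.

(i) *Filling a hole $O$.* Take a mixed face with two sites in $S$ and two in $O$. Switching the matching in that face merges a circuit on $S$ with a circuit on $O$, injectively. By Pick's formula, $O$ has $|O|/4-P(O)/2+1$ interior vertices. The bound after (5) then gives
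$$\hat H(S)\le e^{gP(O)/2}\,\hat H(S\cup O).$$
The perimeter drops by $P(O)$, and there are at most $Cn^24^{P(O)}$ possible holes of that perimeter.

(ii) *Filling a dent.* If $S$ has no hole, it is a polyomino $A$. If $A$ is not convex, one of its sides joins two reentrant corners. Say that this side is horizontal, of length $w$, with the vacant cells above it. Add these $w$ cells. The perimeter drops by at least 2, and the move can be specified in at most $Cn^3$ ways.

To bound the new number of trees from below, ignore any adjacencies across the top of the added row. The resulting cell graph obeys (5) with $D$ replaced by $D\cup E$, where $E$ consists of the $w+1$ vertices of the side. The vertices directly above $E$ are not in $D\cup E$.

Consider a loop in $D\cup E$ that meets $E$. If it stays within the columns of $E$, its leftmost highest point is in $E$. Otherwise it lies within twice its diameter of an end of $E$. The total mass of these loops is therefore at most
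$$(\log4-g)(w+1)+C\sum_N\nu_N\min(N,n^2)\le(\log4-g)(w+1)+C\log n .$$
By (5), $\hat H$ decreases by at most a factor $n^C$ in this move.

Repeating the two moves ends at a convex polyomino $A'$ with the same $a\times b$ box and with at least $n$ cells. If $S$ was not already convex, then $P(S)=2(a+b)+\Delta$ with $\Delta\ge2$. The estimates above show that the sets $S$ with given $A'$ and $\Delta$ have total $\hat H$ at most $n^{C\Delta}\hat H(A')$.

Now sum over $A'$ using (7), (8) and (24), and over $a,b\le\ell$. Each circuit has at most $\ell$ translates through the origin. The nonconvex shapes thus contribute at most
$$n^C\,\mu_0^\ell\,\mu_1^{\sqrt\ell}\sum_{\Delta\ge2}\big(n^Ce^{-\beta}\big)^\Delta .$$
For large $K$ this is negligible compared with (3). ∎

The calculation separates the two effects of the boundary. In (9), $-\frac{47}{48}=-1+(\frac1{16}-\frac1{24})$. The first term is the Hardy–Ramanujan exponent. The second is the difference in (2) between a right angle and a smooth quarter turn. The four rough corners therefore convert the square's $\zeta(0)=1/4$ into exactly the $1/6$ anticipated in [2], so roughness does not destroy this term.

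What [2] omits is the sum over shapes. If $V$ and the logarithm in (6) are dropped, (25) gives the power $\ell\cdot\ell^{-5/4}$. The exponent $5/4$ is the one predicted by droplet theory for clusters without a critical interior [14]; see [15] for convex polygons. Altogether,
$$\bar\gamma_0=\frac56-\frac14=\frac7{12}.$$

At zero temperature the same estimates count the ground states. Put $p=\lceil2\sqrt n\,\rceil$ and $k_0=\lfloor p^2/4\rfloor-n$. By moves (i) and (ii), the ground states are exactly the circuits on convex polyominoes with $a+b=p$. In (25) only the sum over $a-b$ remains, and its width is $(1+k_0)^{1/4}$. The number of ground states through the origin is thus
$$\exp\big(gn-sp+4\sqrt{c_*k_0}\big)\;(1+k_0)^{-17/12}\;n^{3/4+o(1)} .$$
For $k_0=0$ this is $n$ times the value (2) for a square. As $n$ varies, however, $k_0$ sweeps repeatedly between $0$ and about $\sqrt n$. The entropy then has an oscillating term of order $\ell^{1/4}$, and no formula of the type (1) holds.

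Finally, if the exponent is universal throughout the collapsed phase, and if the dense-polymer difference $19/16$ of [2,3] applies to open chains on unoriented lattices, one obtains
$$\bar\gamma_0=\frac7{12},\qquad\gamma=\frac{85}{48}.$$
This extension is a conjecture and is not proved here. The estimate $\bar\gamma_0=0.02(7)$ of [6], obtained on the square lattice at $\beta=0.85$ for $\ell\le1920$, agrees with neither $7/12$ nor $5/6$. Data for longer chains at lower temperatures would be needed to test it.
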